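\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Xxi}{\boldsymbol{\xi}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\Op}{\mathop{\mathrm{Op}}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Multilinear $S_{0,0}$ operators on Besov spaces]
{A short proof of the Besov space estimates for multilinear pseudo-differential operators of type $S_{0,0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


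\begin{abstract}
We give a short proof of Shida's theorem on the boundedness of multilinear
pseudo-differential operators of type $S_{0,0}$ on Besov spaces, in the full range of exponents.
It rests on one weighted $L^2$ estimate, which treats the input and output frequencies alike.
We also give a direct proof that the conditions on the smoothness indices are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Xxi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ and $\la \xi\ra=(1+|\xi|^2)^{1/2}$.
A symbol $\sigma(x,\Xxi)$ acts on $f_1,\dots,f_N\in\Sh(\R^n)$ through the formula
\[
T_\sigma(f_1,\dots,f_N)(x)
=\frac{1}{(2\pi)^{Nn}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\Xxi)\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\Xxi .
\]
Our symbols belong to the H\"ormander class $S^m_{0,0}(\R^n,N)$, $m\in\R$. That is, they are smooth and
\begin{equation}\label{symbol}
|\pa_x^\alpha\pa_{\Xxi}^\beta\sigma(x,\Xxi)|\le C_{\alpha,\beta}\la\Xxi\ra^m,
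\qquad \alpha\in\N_0^n,\ \beta\in\N_0^{Nn}.
\end{equation}
Given quasi-normed spaces $X_1,\dots,X_N$ and $Y$, the inclusion
\[
\Op(S^m_{0,0}(\R^n,N))\subset B(X_1\times\dots\times X_N\to Y)
\]
means that each such $\sigma$ admits a constant $C$ with
$\|T_\sigma(f_1,\dots,f_N)\|_Y\le C\prod_j\|f_j\|_{X_j}$ for all $f_j\in\Sh\cap X_j$.

The linear theory starts from the $L^2$ theorem of Calder\'on--Vaillancourt \cite{CV}.
Its Besov space version was obtained by Sugimoto \cite{Sugimoto} for $p,q\ge1$ and by Park \cite{Park} in general.

\begin{thmA}[\cite{Sugimoto, Park}]
If $0<p,q\le\infty$, $s,t\in\R$ and $m=-n|1/p-1/2|+s-t$, then
$\Op(S^m_{0,0}(\R^n,1))\subset B(B^s_{p,q}\to B^t_{p,q})$.
\end{thmA}

B\'enyi--Torres \cite{BT} showed that order zero does not suffice for bilinear estimates on Lebesgue spaces.
The critical order on the local Hardy spaces $h^p$ was found by Miyachi--Tomita \cite{MT} for $N=2$, $1/p=1/p_1+1/p_2$,
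and by Kato--Miyachi--Tomita \cite{KMT-JFA} in general.

\begin{thmB}[\cite{MT, KMT-JFA}]
For $N\ge2$ and $0<p,p_1,\dots,p_N\le\infty$ with $1/p\le\sum_j1/p_j$, the inclusion
$\Op(S^m_{0,0}(\R^n,N))\subset B(h^{p_1}\times\dots\times h^{p_N}\to h^p)$ is equivalent to
$m\le\min\{n/p,n/2\}-\sum_j\max\{n/p_j,n/2\}$.
\end{thmB}

Bilinear estimates in Besov spaces appeared in Hamada--Shida--Tomita \cite{HST} and Shida \cite{Shida-KP}.
Shida \cite{Shida} then proved the two theorems below, and our aim is to simplify their proofs.
Neither Theorem A nor Theorem B will be used.

\begin{thm}[{\cite[Theorem 1.1]{Shida}}]\label{main}
Suppose that $N\ge2$, that $p,p_j,q,q_j\in(0,\infty]$ satisfy
$1/p\le\sum_{j=1}^N1/p_j$ and $1/q\le\sum_{j=1}^N1/q_j$, and that $s,s_j\in\R$ satisfy
\begin{equation}\label{scond}
s>-\max\Big\{\frac n{p'},\frac n2\Big\},
\qquad
s_j<\max\Big\{\frac n{p_j},\frac n2\Big\},\quad j=1,\dots,N.
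\end{equation}
Then, for
\begin{equation}\label{order}
m=\min\Big\{\frac np,\frac n2\Big\}-\sum_{j=1}^N\max\Big\{\frac n{p_j},\frac n2\Big\}+\sum_{j=1}^Ns_j-s,
\end{equation}
we have
\begin{equation}\label{bdd}
\Op(S^m_{0,0}(\R^n,N))\subset B(B^{s_1}_{p_1,q_1}\times\dots\times B^{s_N}_{p_N,q_N}\to B^s_{p,q}).
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Shida}}]\label{sharp}
Suppose that $N\ge2$, $p,p_j,q,q_j\in(0,\infty]$ and $s,s_j\in\R$, and define $m$ by \eqref{order}.
Then \eqref{bdd} implies the non-strict forms of all the inequalities in \eqref{scond}.
\end{thm}

Let us compare the proofs.
In \cite{Shida}, the symbol is cut into unit frequency cubes, each piece is expanded in a Fourier series,
and the coefficients are decomposed dyadically in $x$.
The resulting terms are estimated through the embeddings between Wiener amalgam and local Hardy spaces and the $h^p$ description of Besov norms,
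with a separate argument for $p=\infty$. They are then summed over three frequency regions.

Here we localize the output to a unit cube in space and estimate the Fourier-side kernel of each dyadic block by its absolute value (Lemma \ref{local}).
Nikol'skij's inequality converts this $L^2$ estimate to all exponents at once (Proposition \ref{block}).
Under \eqref{scond}, the resulting bound decays geometrically in the gap between the largest and the smallest of the $N+1$ dyadic indices.
Thus a single summation finishes the proof, and no frequency regions have to be distinguished.
Besides Lemma \ref{nik}, which we prove, only Plancherel's theorem and the inequalities of H\"older and Young are needed.
For Theorem \ref{sharp} we test one explicit multiplier on bump functions.
This replaces Wainger's series, Khintchine's inequality, the closed graph theorem, duality and complex interpolation, which are used in \cite{Shida}.

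Several ingredients come from earlier work.
Treating symbols with compact support in $x$ first is a classical device; see \cite{MRS} for its multilinear use.
The principle that $S_{0,0}$ estimates reduce to $L^2$ estimates on unit cubes and a positive convolution inequality
is due, in this setting, to Kato--Miyachi--Tomita \cite{KMT-JMSJ, KMT-JFA}.
Our use of Young's inequality is a symmetric form of the one in \cite[Proposition 2.3]{Shida},
and ordering all $N+1$ dyadic frequencies by size is familiar from Tao \cite{Tao}.
In Section \ref{sec-sharp} we follow \cite{MT, Shida} in choosing a symbol that cancels the oscillation of the test functions.

Section \ref{sec-pre} contains the notation and the weighted Nikol'skij inequality.
Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec-main} and \ref{sec-sharp}, respectively.

\section{Preliminaries}\label{sec-pre}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, scales and translations involved,
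and $A\approx B$ if also $B\lesssim A$.
We put $t_+=\max\{t,0\}$ and $\N_0=\{0,1,2,\dots\}$.
The exponent $p'$ is conjugate to $p$ when $p\ge1$, and $p'=\infty$ when $p<1$.
The Fourier transform is $\F f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\psi(D)f=\F^{-1}[\psi\widehat f\,]$.

Fix $\psi_0\in C_0^\infty(\R^n)$, supported in $\{|\xi|\le2\}$ and equal to $1$ on $\{|\xi|\le1\}$.
Let $\psi_k(\xi)=\psi_0(2^{-k}\xi)-\psi_0(2^{1-k}\xi)$ for $k\ge1$, and $\psi_k=0$ for $k<0$.
Then $\sum_k\psi_k=1$, and the Besov quasi-norm is
\[
\|f\|_{B^s_{p,q}}=\big\|\,2^{ks}\|\psi_k(D)f\|_{L^p}\big\|_{\ell^q_k}.
\]
The function $\widetilde\psi_k=\psi_{k-1}+\psi_k+\psi_{k+1}$ equals $1$ on $\supp\psi_k$.
Each derivative of $\psi_k$ and $\widetilde\psi_k$ is bounded uniformly in $k$.
For $k\ge0$, we have $\la\xi\ra\approx2^k$ on $E_k:=\supp\widetilde\psi_k$.

To treat the output and the inputs symmetrically, we set
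\begin{align*}
\theta_0&=\max\{n/p',n/2\}=n-\min\{n/p,n/2\}, & \epsilon_0&=\theta_0+s,\\
\theta_j&=\max\{n/p_j,n/2\}, & \epsilon_j&=\theta_j-s_j,\qquad j=1,\dots,N.
\end{align*}
Then \eqref{scond} says that $\epsilon_0,\dots,\epsilon_N>0$, and \eqref{order} becomes
\begin{equation}\label{order2}
m-n=-(\epsilon_0+\epsilon_1+\dots+\epsilon_N).
\end{equation}

We shall use H\"older's inequality for sequences in the form
\begin{equation}\label{holder}
\Big\|\prod_{j=1}^Nc_j\Big\|_{\ell^r}\le\prod_{j=1}^N\|c_j\|_{\ell^{r_j}}
\qquad\text{if}\quad 0<r,r_j\le\infty,\quad \frac1r\le\sum_{j=1}^N\frac1{r_j}.
\end{equation}
We also need Nikol'skij's inequality with a polynomial weight.
Its proof is the usual one (cf.\ \cite[Section 1.3.2]{Triebel}).

\begin{lem}\label{nik}
Let $0<r,\rho\le\infty$, $t\in\R$ and $M>n/r$.
If $R\ge1$, $f\in\Sh$ and $\supp\widehat f\subset\{|\xi|\le R\}$, then
\[
\|\la x\ra^{t-M}f\|_{L^r}\lesssim R^{(n/\rho-n/r)_+}\|\la x\ra^tf\|_{L^\rho}.
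\]
\end{lem}

\begin{proof}
For $r\le\rho$ this is H\"older's inequality. Let $\rho<r$, and put $F=\la x\ra^t|f|$.
Since $f=\psi_0(D/R)f$ and $\la x\ra^t\lesssim\la Ry\ra^{|t|}\la x-y\ra^t$, we have
$F\lesssim R^n\Psi(R\,\cdot)*F$, where $\Psi=\la\cdot\ra^{|t|}|\F^{-1}\psi_0|\in L^1\cap L^\infty$.
This gives $\|F\|_{L^\infty}\lesssim R^{n/\rho}\|F\|_{L^\rho}$ for $\rho\ge1$.
The same bound follows for $\rho<1$ from
$\|F\|_{L^\infty}\lesssim R^n\|F\|_{L^1}\le R^n\|F\|_{L^\infty}^{1-\rho}\|F\|_{L^\rho}^\rho$, as $F$ is bounded.
Hence
\[
\|\la x\ra^{t-M}f\|_{L^r}\le\|F\|_{L^r}\le\|F\|_{L^\infty}^{1-\rho/r}\|F\|_{L^\rho}^{\rho/r}
\lesssim R^{n/\rho-n/r}\|F\|_{L^\rho}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Let $\sigma\in S^m_{0,0}(\R^n,N)$ and $f_1,\dots,f_N\in\Sh$.
Fix $\phi\in C_0^\infty(\R^n)$ with $\sum_{\nu\in\Z^n}\phi(x-\nu)=1$, and an integer $M>n/\min\{1,p,p_1,\dots,p_N\}$.
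For $k_0,\dots,k_N\in\N_0$, we write
\[
k^*=\max\{k_0,\dots,k_N\},\qquad u_j=\psi_{k_j}(D)f_j,\quad j=1,\dots,N.
\]

\begin{lem}\label{local}
The function $v=\psi_{k_0}(D)[\phi\,T_\sigma(u_1,\dots,u_N)]$ satisfies
\[
\|\la x\ra^{2M}v\|_{L^2}\lesssim
2^{(m-n)k^*}\prod_{j=0}^N2^{k_jn/2}\prod_{j=1}^N\|\la x\ra^{-2M}u_j\|_{L^2}.
\]
The constant depends on $\sigma$ only through finitely many of the $C_{\alpha,\beta}$ in \eqref{symbol}.
\end{lem}

\begin{proof}
Put $\zeta=\xi_1+\dots+\xi_N-\xi_0$. We have
$\widehat v(\xi_0)=\int K(\xi_0,\Xxi)\prod_{j=1}^N\widehat{u_j}(\xi_j)\,d\Xxi$ with
\[
K(\xi_0,\Xxi)=\frac{\psi_{k_0}(\xi_0)}{(2\pi)^{Nn}}\prod_{j=1}^N\widetilde\psi_{k_j}(\xi_j)
\int_{\R^n}e^{ix\cdot\zeta}\phi(x)\sigma(x,\Xxi)\,dx .
\]
This kernel is smooth and supported in $E=E_{k_0}\times\dots\times E_{k_N}$.
Let $g_j=\la x\ra^{-2M}u_j\in\Sh$, so that $\widehat{u_j}=(I-\Delta)^M\widehat{g_j}$.
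Integrating by parts in $\Xxi$, we get
\begin{equation}\label{kernel}
\F[\la x\ra^{2M}v](\xi_0)=\int\widetilde K(\xi_0,\Xxi)\prod_{j=1}^N\widehat{g_j}(\xi_j)\,d\Xxi,
\qquad
\widetilde K=\Big(\prod_{j=0}^N(I-\Delta_{\xi_j})^M\Big)K .
\end{equation}
By Leibniz's rule, $\widetilde K$ is a finite sum of uniformly bounded functions times integrals of the form
$\int e^{ix\cdot\zeta}x^\alpha\phi(x)\pa_{\Xxi}^\beta\sigma(x,\Xxi)\,dx$.
Hence integration by parts in $x$ gives
\[
|\widetilde K|\lesssim\la\Xxi\ra^m\la\zeta\ra^{-L}\mathbf 1_E
\qquad\text{for every fixed } L>0.
\]

Choose distinct $a,b\in\{0,\dots,N\}$ with $k^*=k_a\ge k_b\ge k_j$ for all $j\ne a$.
Since $|\xi_a|\le|\zeta|+\sum_{j\ne a}|\xi_j|$, and since one of $a,b$ is nonzero, we have
\[
2^{k_a-k_b}\lesssim\la\zeta\ra
\qquad\text{and}\qquad
2^{k_b}\lesssim\la\Xxi\ra\lesssim2^{k_a}
\qquad\text{on } E.
\]
In particular, $\la\Xxi\ra^m\lesssim2^{mk_a}\la\zeta\ra^{|m|}$ on $E$.
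The choice $L=|m|+n/2+n+1$ therefore yields
\begin{equation}\label{kernel2}
|\widetilde K|\lesssim2^{mk_a}\,2^{(k_b-k_a)n/2}\,\la\zeta\ra^{-n-1}\mathbf 1_E .
\end{equation}

Now let $h_j\in L^2$ be nonnegative and supported in $E_{k_j}$, $j=0,\dots,N$.
Apply Young's inequality in $(\xi_a,\xi_b)$ with the other variables fixed, and then use
$\|h_j\|_{L^1}\lesssim2^{k_jn/2}\|h_j\|_{L^2}$ for $j\ne a,b$. This gives
\begin{equation}\label{young}
\begin{split}
\int\la\zeta\ra^{-n-1}\prod_{j=0}^Nh_j(\xi_j)\,d\xi_0\,d\Xxi
&\lesssim\|h_a\|_{L^2}\|h_b\|_{L^2}\prod_{j\ne a,b}\|h_j\|_{L^1}\\
&\lesssim2^{-(k_a+k_b)n/2}\prod_{j=0}^N2^{k_jn/2}\|h_j\|_{L^2}.
\end{split}
\end{equation}
Pair \eqref{kernel} with an arbitrary $h\in L^2$, and use \eqref{kernel2} and \eqref{young} with
$h_0=|h|\mathbf 1_{E_{k_0}}$ and $h_j=|\widehat{g_j}|\mathbf 1_{E_{k_j}}$, $j\ge1$.
Since $mk_a+(k_b-k_a)n/2-(k_a+k_b)n/2=(m-n)k^*$, the lemma follows from Plancherel's theorem.
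\end{proof}

\begin{prop}\label{block}
If $1/p\le\sum_{j=1}^N1/p_j$, then for all $k_0,\dots,k_N\in\N_0$,
\[
\|\psi_{k_0}(D)T_\sigma(u_1,\dots,u_N)\|_{L^p}\lesssim A\prod_{j=1}^N\|u_j\|_{L^{p_j}},
\qquad
A=2^{(m-n)k^*}\prod_{j=0}^N2^{k_j\theta_j}.
\]
\end{prop}

\begin{proof}
Note that $\theta_0-n/2=(n/2-n/p)_+$ and $\theta_j-n/2=(n/p_j-n/2)_+$ for $j\ge1$. Thus Lemma \ref{nik} gives
\begin{align*}
\|\la x\ra^Mv\|_{L^p}&\lesssim2^{k_0(\theta_0-n/2)}\|\la x\ra^{2M}v\|_{L^2},\\
\|\la x\ra^{-2M}u_j\|_{L^2}&\lesssim2^{k_j(\theta_j-n/2)}\|\la x\ra^{-M}u_j\|_{L^{p_j}},
\end{align*}
and Lemma \ref{local} becomes $\|\la x\ra^Mv\|_{L^p}\lesssim A\prod_{j=1}^N\|\la x\ra^{-M}u_j\|_{L^{p_j}}$.
We apply this to $f_j(\cdot+\nu)$ and to $\sigma(x+\nu,\Xxi)$, which satisfies \eqref{symbol} with the same constants.
For $v_\nu=\psi_{k_0}(D)[\phi(\cdot-\nu)T_\sigma(u_1,\dots,u_N)]$ we obtain, uniformly in $\nu\in\Z^n$,
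\[
\|\la x-\nu\ra^Mv_\nu\|_{L^p}\lesssim A\prod_{j=1}^N\|\la x-\nu\ra^{-M}u_j\|_{L^{p_j}} .
\]
Since $T_\sigma(u_1,\dots,u_N)$ is a bounded function, $\psi_{k_0}(D)T_\sigma(u_1,\dots,u_N)=\sum_\nu v_\nu$ pointwise.
Since $M>n$, we have $|\sum_\nu v_\nu(x)|\lesssim\sup_\nu\la x-\nu\ra^M|v_\nu(x)|$.
Hence \eqref{holder} yields
\[
\Big\|\sum_\nu v_\nu\Big\|_{L^p}
\lesssim\big\|\,\|\la x-\nu\ra^Mv_\nu\|_{L^p}\big\|_{\ell^p_\nu}
\lesssim A\prod_{j=1}^N\big\|\,\|\la x-\nu\ra^{-M}u_j\|_{L^{p_j}}\big\|_{\ell^{p_j}_\nu}.
\]
The $j$th factor is $\lesssim\|u_j\|_{L^{p_j}}$, because $M>n/p_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon=\min\{\epsilon_0,\dots,\epsilon_N\}>0$ and $c_j(k)=2^{ks_j}\|\psi_k(D)f_j\|_{L^{p_j}}$, $k\in\Z$.
By \eqref{order2}, Proposition \ref{block} can be rewritten as
\begin{equation}\label{diagonal}
2^{k_0s}\|\psi_{k_0}(D)T_\sigma(u_1,\dots,u_N)\|_{L^p}
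\lesssim\prod_{j=0}^N2^{-\epsilon_j(k^*-k_j)}\prod_{j=1}^Nc_j(k_j).
\end{equation}
The first product is at most $2^{-\epsilon(k^*-\min_jk_j)}\le2^{-\epsilon\max_j|k_j-k_0|}$.
For $d\in\Z^N$ and $k\in\N_0$, put
\[
w_{d,k}=2^{ks}\psi_k(D)T_\sigma\big(\psi_{k+d_1}(D)f_1,\dots,\psi_{k+d_N}(D)f_N\big).
\]
Then \eqref{diagonal} and \eqref{holder} give
\[
\big\|\,\|w_{d,k}\|_{L^p}\big\|_{\ell^q_k}
\lesssim2^{-\epsilon\max_j|d_j|}\Big\|\prod_{j=1}^Nc_j(k+d_j)\Big\|_{\ell^q_k}
\le2^{-\epsilon\max_j|d_j|}\prod_{j=1}^N\|f_j\|_{B^{s_j}_{p_j,q_j}}.
\]
As $\la\Xxi\ra^m\prod_j|\widehat{f_j}(\xi_j)|$ is integrable, we have
$2^{ks}\psi_k(D)T_\sigma(f_1,\dots,f_N)=\sum_dw_{d,k}$ with absolute pointwise convergence.
For $r=\min\{1,p,q\}$, the $r$th power of the quasi-norm of $\ell^q(L^p)$ is subadditive. Therefore
\[
\|T_\sigma(f_1,\dots,f_N)\|_{B^s_{p,q}}
\lesssim\Big(\sum_{d\in\Z^N}2^{-\epsilon r\max_j|d_j|}\Big)^{1/r}\prod_{j=1}^N\|f_j\|_{B^{s_j}_{p_j,q_j}},
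\]
and the series converges.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

Assume \eqref{bdd} with $m$ as in \eqref{order2}. We must show that $\epsilon_0,\dots,\epsilon_N\ge0$.
We use the standard fact that, for $f\in\Sh$ and $R\ge1$,
\begin{equation}\label{annulus}
\|f\|_{B^s_{p,q}}\approx R^s\|f\|_{L^p}
\qquad\text{if } |\xi|\approx R \text{ on } \supp\widehat f .
\end{equation}
Indeed, only boundedly many $\psi_k(D)f$ are nonzero, they add up to $f$, and each satisfies
$\|\psi_k(D)f\|_{L^p}\lesssim\|f\|_{L^p}$ (for $p<1$, see \cite[Section 1.5]{Triebel}).

Let $t_0=1$ if $p<2$ and $t_0=0$ otherwise. For $j\ge1$, let $t_j=1$ if $p_j>2$ and $t_j=0$ otherwise.
Write $U=U_R=e^{i|D|^2/R}$.

\begin{lem}\label{chirp}
If $g=g_R\in\Sh$ satisfies $\|g\|_{L^r}\approx R^{-n/r}$ for each $0<r\le\infty$, then
\[
\|U^{t_0}g\|_{L^p}\gtrsim R^{\theta_0-n},
\qquad
\|U^{t_j}g\|_{L^{p_j}}\lesssim R^{-\theta_j},\quad j=1,\dots,N.
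\]
\end{lem}

\begin{proof}
An estimate in which the power of $U$ is zero is part of the hypothesis.
The operator $U$ is unitary on $L^2$, and its convolution kernel has constant modulus $(R/4\pi)^{n/2}$.
Thus $\|Ug\|_{L^2}\approx R^{-n/2}$ and $\|Ug\|_{L^\infty}\lesssim R^{-n/2}$.
It follows that $\|Ug\|_{L^r}\lesssim R^{-n/2}$ for $r>2$.
For $r<2$, the inequality $\|Ug\|_{L^2}^2\le\|Ug\|_{L^r}^r\|Ug\|_{L^\infty}^{2-r}$ gives $\|Ug\|_{L^r}\gtrsim R^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\chi\in C_0^\infty((\R^n)^N\setminus\{0\})$ equal to $1$ on $\{1/2\le|\Xxi|\le3N\}$.
Let $R$ run through the positive integer powers of a number so large that the supports of the functions $\chi(\cdot/R)$ are disjoint. Define
\[
\sigma(\Xxi)=\sum_RR^m\chi(\Xxi/R)\,e^{iP(\Xxi)/R},
\qquad
P(\Xxi)=t_0|\xi_1+\dots+\xi_N|^2-\sum_{j=1}^Nt_j|\xi_j|^2 .
\]
On the support of $\chi(\cdot/R)$ we have $\la\Xxi\ra\approx R$, and the derivatives of $P/R$ of positive order are bounded uniformly in $R$.
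Hence $\sigma\in S^m_{0,0}(\R^n,N)$.
If $g_j\in\Sh$ and $\prod_j\widehat{g_j}(\xi_j)$ is supported in $\{R/2\le|\Xxi|\le3NR\}$, then
$T_\sigma(U^{t_1}g_1,\dots,U^{t_N}g_N)=R^mU^{t_0}(g_1\cdots g_N)$. For such $g_j$, \eqref{bdd} implies
\begin{equation}\label{test}
R^m\|U^{t_0}(g_1\cdots g_N)\|_{B^s_{p,q}}\lesssim\prod_{j=1}^N\|U^{t_j}g_j\|_{B^{s_j}_{p_j,q_j}}.
\end{equation}

Fix a unit vector $\omega$ and a function $0\le\Phi\in\Sh$ with $\Phi(0)>0$ and $\supp\widehat\Phi\subset\{|\xi|\le1/4\}$.
For $\lambda\in\{1,1-N\}$, put $G_\lambda(x)=e^{i\lambda R\omega\cdot x}\Phi(Rx)$.
Then $\supp\widehat{G_\lambda}\subset\{|\xi-\lambda R\omega|\le R/4\}$, so \eqref{annulus} and Lemma \ref{chirp} give
\[
\|U^{t_j}G_\lambda\|_{B^{s_j}_{p_j,q_j}}\lesssim R^{s_j-\theta_j}=R^{-\epsilon_j},\qquad j=1,\dots,N.
\]
Both of the choices of $g_j$ below satisfy the support condition for \eqref{test}.

\medskip
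\textbf{Case I: the index $\epsilon_a$, $1\le a\le N$.}
Take $g_a=\Phi$ and $g_j=G_1$ for $j\ne a$.
The functions $U^{t_a}\Phi$ form a bounded set in $\Sh$, so the factor $j=a$ in \eqref{test} is bounded.
The product
\[
g_1\cdots g_N=e^{i(N-1)R\omega\cdot x}\Phi(x)\Phi(Rx)^{N-1}
\]
satisfies the hypothesis of Lemma \ref{chirp}.
Its Fourier transform is supported in the ball $\{|\xi-(N-1)R\omega|\le NR/4\}$, where $|\xi|\approx R$.
Hence \eqref{annulus} and \eqref{test} give
\[
R^{-(\epsilon_1+\dots+\epsilon_N)}=R^{m+s+\theta_0-n}\lesssim\prod_{1\le j\le N,\ j\ne a}R^{-\epsilon_j}.
\]
Thus $R^{-\epsilon_a}\lesssim1$ for arbitrarily large $R$, and so $\epsilon_a\ge0$.

\medskip
\textbf{Case II: the index $\epsilon_0$.}
Take $g_1=G_{1-N}$ and $g_j=G_1$ for $j\ge2$, so that $g_1\cdots g_N=\Phi(Rx)^N$.
As $R\to\infty$, the Fourier transform of $R^n\psi_0(D)U^{t_0}(g_1\cdots g_N)$ satisfies
\[
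\psi_0(\xi)\,e^{it_0|\xi|^2/R}\,\widehat{\Phi^N}(\xi/R)\longrightarrow\psi_0(\xi)\int\Phi^N\,dx
\qquad\text{in }\Sh,
\]
and the limit is not zero.
The left side of \eqref{test} is therefore $\gtrsim R^{m-n}$ for large $R$, while the right side is $\lesssim R^{-(\epsilon_1+\dots+\epsilon_N)}$.
By \eqref{order2}, this means that $R^{-\epsilon_0}\lesssim1$, and so $\epsilon_0\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
\'A. B\'enyi and R. H. Torres,
Almost orthogonality and a class of bounded bilinear pseudodifferential operators,
Math. Res. Lett. 11 (2004), 1--11.

\bibitem{CV}
A. P. Calder\'on and R. Vaillancourt,
A class of bounded pseudo-differential operators,
Proc. Nat. Acad. Sci. U.S.A. 69 (1972), 1185--1187.

\bibitem{HST}
N. Hamada, N. Shida and N. Tomita,
On the ranges of bilinear pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$,
arXiv:2010.13280.

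\bibitem{KMT-JMSJ}
T. Kato, A. Miyachi and N. Tomita,
Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type in $L^2$-based amalgam spaces,
J. Math. Soc. Japan 73 (2021); arXiv:1908.11641.

\bibitem{KMT-JFA}
T. Kato, A. Miyachi and N. Tomita,
Boundedness of multilinear pseudo-differential operators with symbols in the H\"ormander class $S_{0,0}$,
J. Funct. Anal. 282 (2022); arXiv:2105.14667.

\bibitem{MRS}
N. Michalowski, D. J. Rule and W. Staubach,
Multilinear pseudodifferential operators beyond Calder\'on--Zygmund theory,
J. Math. Anal. Appl. 414 (2014), 149--165.

\bibitem{MT}
A. Miyachi and N. Tomita,
Calder\'on--Vaillancourt-type theorem for bilinear operators,
Indiana Univ. Math. J. 62 (2013), 1165--1201.

\bibitem{Park}
B. J. Park,
Boundedness of pseudo-differential operators of type $(0,0)$ on Triebel--Lizorkin and Besov spaces,
arXiv:1809.01806.

\bibitem{Shida-KP}
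N. Shida,
Kato--Ponce type inequality for bilinear pseudo-differential operators of $S_{0,0}$-type in the scale of Besov spaces,
arXiv:2010.14690.

\bibitem{Shida}
N. Shida,
Boundedness of multilinear pseudo-differential operators with $S_{0,0}$ class symbols on Besov spaces,
arXiv:2306.04153.

\bibitem{Sugimoto}
M. Sugimoto,
Pseudo-differential operators on Besov spaces,
Tsukuba J. Math. 12 (1988), 43--63.

\bibitem{Tao}
T. Tao,
Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations,
Amer. J. Math. 123 (2001), 839--908.

\bibitem{Triebel}
H. Triebel,
Theory of Function Spaces,
Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
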